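\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Curvature weighted metrics on plane curves]
{Sharp distance bounds for curvature weighted metrics on spaces of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the metrics
$$G^\Phi_c(h,k)=\int_{S^1}\Phi(|\kappa_c|)\langle h,k\rangle\,ds$$
on unparametrized immersed closed plane curves, for any continuous weight
$\Phi>0$. Michor and Mumford proved that the geodesic distance vanishes for
$\Phi=1$, and that for $\Phi=1+A\kappa^2$ it controls the Fr\'echet distance with
H\"older exponent $1/2$ on curves of bounded length. We settle every weight. If
$\liminf_{k\to\infty}\Phi(k)/k=0$, the distance vanishes. Otherwise the Fr\'echet
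distance is at most a constant times $\dist^{4/5}+\dist$, uniformly over all
curves, and both exponents are optimal at every curve. We also construct a
rectifiable Jordan curve which is not in the metric completion for
$\Phi=1+A\kappa^2$.
\end{abstract}

\maketitle

\section*{1. Introduction}

This paper starts from the question of how strongly an $L^2$-metric on plane
curves must penalize curvature in order to keep different curves apart. We work on
the space
$$B_i=\operatorname{Imm}(S^1,\R^2)/\operatorname{Diff}(S^1)$$
of immersed closed curves without parametrization. Michor and Mumford \cite{MM}
treated two metrics on it. For the unweighted $L^2$-metric they showed that the
geodesic distance is zero (\cite{MM},~3.10). For the metric $G^A$ with weight
$1+A\kappa^2$, $A>0$, they showed that it separates points. More precisely, their
maximum distance bound (\cite{MM},~3.5) gives, for the Fr\'echet distance
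$d_\infty$ and a curve $C_0$ of length $\ell$,
$$d_\infty(C_0,C_1)\le 4\bigl(\ell^{3/4}A^{-1/4}+\ell^{1/4}\bigr)
\dist_{G^A}(C_0,C_1)^{1/2}$$
as long as $\dist_{G^A}(C_0,C_1)<\min\{2\sqrt{A\ell},\ell^{3/2}\}/8$.

Vanishing, and separation of embedded shapes, were carried over to submanifolds in
\cite{MM2}. General weights depending on length and curvature, the `almost local'
metrics, were studied in \cite{MM3} and \cite{BHM}; see \cite{BBM},~5.1 for a
survey. The criteria for positive distance in these papers ask for a weight which
grows quadratically in the curvature, or else grows with the total length as in
\cite{S} and \cite{YM}. They rest on bounding the area swept out by a path. As far
as we know, the growth rate in $\kappa$ at which the distance becomes positive has
not been determined, and the exponent $1/2$ has not been improved. For Sobolev
metrics on parametrized curves the analogous threshold was found in \cite{BHeM}.

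Our main result, Theorem 2.2, says that the threshold is linear growth. For
example, the weight $1+A|\kappa|^p$ gives vanishing distance for $0<p<1$ and
separates points for $p\ge1$. Whenever the distance does not vanish, the least cost
of moving any given curve through Fr\'echet distance $r$ is comparable to
$$\min(r^{5/4},r).$$
In particular, for all pairs of curves, whatever their length and distance,
$$d_\infty\le 186\,A^{-1/10}\dist_{G^A}^{4/5}+700\,A^{-1/4}\dist_{G^A}.$$
That a geodesic distance of this kind need not dominate a multiple of $d_\infty$
was pointed out in \cite{BHM},~section~8.

The proof, in section 3, uses neither the length of the curves nor the horizontal
parametrization in which the bound of \cite{MM} is stated. For each member of a
family of test functions we reparametrize the path so that the function is almost
conserved, and then we take a median of these reparametrizations. Counting critical
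points of height functions by total curvature is classical \cite{Mi}, and our
averaging lemma is of the same kind as the Alexandrov--Bakelman--Pucci estimate.
Critical values of such functions have been used to compare curves in persistent
homology, see \cite{CE} and \cite{FL}.

In section 4 we apply the same test functions to the completion of $B_i$ in $G^A$.
Michor and Mumford showed that all its curves are rectifiable and that it contains
the curves whose tangent angle has bounded variation, and they asked how large it
is (\cite{MM},~3.11). We show that it does not contain all rectifiable curves: some
rectifiable Jordan curve lies at infinite distance from the smooth ones, see 4.1.
We do not obtain a full description of the completion.

Finally, section 5 contains the examples which show that our exponents are optimal,
and the exact asymptotic cost of a long translation in $G^A$.

\section*{2. Weighted metrics on the space of curves}

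\subsection*{2.1. Conventions}
The parameter circle is $S^1=\R/\mathbb Z$, and we view functions on it as periodic
functions on $\R$. The circle of unit vectors $e\in\R^2$ is $\Sigma$, with arc
length $de$. The closed disc with center $p$ and radius $r$ is $D(p,r)$.

A {\it path} is a smooth map $c:[0,1]\times S^1\to\R^2$ with $c_\theta\ne0$. We
write $ds=|c_\theta|d\theta$, and $T$, $n$, $\kappa$, $\ell$ for the unit tangent,
unit normal, curvature and length of $c(t,\cdot)$, so that $T_s=\kappa n$. The
normal velocity is $v=\langle c_t,n\rangle$. A {\it weight} is a continuous function
$\Phi:[0,\infty)\to(0,\infty)$. The length of the projection of $c$ to $B_i$ is
$$L_\Phi(c)=\int_0^1\Bigl(\int_{S^1}\Phi(|\kappa|)\,v^2\,ds\Bigr)^{1/2}dt,$$
and $\dist_\Phi(C_0,C_1)$ is the infimum of $L_\Phi$ over all paths from a
parametrization of $C_0$ to one of $C_1$. It is infinite if there is no such path.
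For $\Phi(k)=1+Ak^2$ we write $\dist_{G^A}$. The Fr\'echet distance is
$$d_\infty(C_0,C_1)=\inf_\varphi\,\max_\theta|c_0(\theta)-c_1(\varphi(\theta))|,$$
where $c_0,c_1$ are parametrizations and $\varphi$ runs over the homeomorphisms of
$S^1$.

\begin{proclaim}{2.2. Theorem}
Let $\Phi$ be a weight.
\begin{enumerate}
\item If $\liminf_{k\to\infty}\Phi(k)/k=0$, then $\dist_\Phi$ vanishes on each path
component of $B_i$.
\item Otherwise $\Phi(k)\ge a+bk$ for some $a,b>0$. For any such $a,b$ and all
$C_0,C_1\in B_i$,
$$\boxed{\;d_\infty(C_0,C_1)\le \frac{175}{(ab)^{1/5}}\dist_\Phi(C_0,C_1)^{4/5}
+\frac{700}{b^{1/2}}\dist_\Phi(C_0,C_1).\;}$$
\item For every $C_0\in B_i$ there is a constant $M$ such that for each $r>0$ some
$C\in B_i$ satisfies $d_\infty(C_0,C)=r$ and
$\dist_\Phi(C_0,C)\le M\min(r^{5/4},r)$.
\end{enumerate}
\end{proclaim}

Part (1) is proved in 2.3, part (2) in 3.5, and part (3) in 5.1.

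\subsection*{2.3. The distance vanishes below linear growth}
We use the theorem of \cite{MM},~3.10: {\it two curves which can be joined by a path
can be joined by paths whose length $L_1$ for the weight $1$ is arbitrarily small.}
So it is enough to show that the end curves of any path $c$ satisfy
\begin{equation}
\dist_\Phi(C_0,C_1)\le\sqrt{3\Phi(0)}\,L_1(c).\tag{1}
\end{equation}
We do this by a corrugation, as in convex integration, which turns each curve into
something close to a polygon with rounded corners.

Let $\kappa_{\max}$ be the maximum of $|\kappa|$ on the path. By assumption there is
$k>\kappa_{\max}$ with $\kappa_{\max}\Phi(k)/k\le\Phi(0)$. Let $\chi\ge0$ be smooth
on $S^1$, of integral 1 and supported in $[-\varepsilon,\varepsilon]$, and put
$$P(x,y)=k\int_0^{x/k}\chi(y-z)\,dz,\qquad |x|\le\kappa_{\max},\quad y\in S^1.$$
Then $P$ is smooth, $|P|\le k$, and $P(x,\cdot)$ has mean $x$. Outside a set of
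measure $4\varepsilon$, the function $|P(x,\cdot)|$ is $k$ times the indicator of an
interval of length $|x|/k$. For small $\varepsilon$ we therefore have
$\int_0^1\Phi(|P(x,y)|)\,dy\le3\Phi(0)$ for all such $x$. Let $R(x,\cdot)$ be the
periodic solution of $R_{yy}=P-x$ with mean zero, and for integers $N$ put
$$c^N=c+N^{-2}|c_\theta|^2R(\kappa,N\theta)\,n.$$
The first derivatives of $c^N$ converge uniformly to those of $c$, and
$c^N_{\theta\theta}=c_{\theta\theta}+|c_\theta|^2R_{yy}(\kappa,N\theta)n+O(1/N)$. So
for large $N$ this is a path with curvature $P(\kappa,N\theta)+O(1/N)$. Averaging
over the fast variable gives
$\limsup_N L_\Phi(c^N)\le\sqrt{3\Phi(0)}\,L_1(c)$. For $t=0,1$ the linear path from
$c(t,\cdot)$ to $c^N(t,\cdot)$ consists of immersions of bounded length and
curvature and has velocity $O(N^{-2})$. Its length tends to 0, and (1) follows.
\qed

\section*{3. Bounding the Fr\'echet distance}

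\subsection*{3.1. Lens functions}
For $0<\lambda\le1$, $p\in\R^2$ and $e\in\Sigma$ put
$$g^\pm(x)=\pm\langle x-p,e\rangle+\tfrac\lambda2|x-p|^2,\qquad
g=g_{e,p}=\max(g^+,g^-).$$
The small sublevel sets of $g$ are thin lenses centered at $p$. On the disc
$U=D(p,1/(2\lambda))$ we have $\frac12\le|\nabla g^\pm|\le\frac32$, and outside it
$g>1/(8\lambda)$. A sign is {\it active} at $x$ if $g^\pm(x)=g(x)$. In this section
we only need $\lambda=1$; small $\lambda$ is used in section 4.

Given a path $c$, we measure the part of the change of $g\circ c$ which cannot be
compensated by sliding along the curve. Define the {\it drift} by
\begin{equation}
\beta(t,\theta)=\min_{\xi\in\R}\ \max_{\pm\text{ active at }c}
\bigl|\langle\nabla g^\pm(c),\,c_t+\xi c_\theta\rangle\bigr|\tag{1}
\end{equation}
if $c(t,\theta)\in U$, and by $\beta=0$ otherwise. Lying in $U$ and being active are
closed conditions, so $\beta$ is upper semicontinuous in $(t,\theta,e,p)$. The choice
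$c_t+\xi c_\theta=vn$ shows that $\beta\le\frac32|v|$.

Fix $t$. A parameter $\theta$ with $c\in U$ is a {\it tangency} for $e$ if
$\nabla g^+(c)$ or $\nabla g^-(c)$ is orthogonal to $T$. It is a {\it crossing} if
$c\ne p$ and $\langle c-p,e\rangle=0$. At all other parameters $\beta=0$. Indeed,
there either one sign is active, or $c=p$ and $\nabla g^\pm=\pm e$. In both cases we
have to solve a single linear equation for $\xi$, with nonzero coefficient.

\subsection*{3.2. Averaging the drift over all directions}

\begin{proclaim}{Lemma}
For fixed $t$ and $p$ and every Borel function $w\ge0$ on $S^1$,
\begin{align}
\int_\Sigma\ \sum_{\text{\rm tangencies}}\beta w\;de
&\le10\int_{S^1}(\lambda+|\kappa|)|v|\,w\,ds,\tag{1}\\
\int_\Sigma\ \sum_{\text{\rm crossings}}\beta w\;de
&\le2\lambda\int_{S^1}|v|\,w\,ds.\tag{2}
\end{align}
\end{proclaim}

\begin{demo}{Proof}
Let $p=0$, and let $\omega$ and $\alpha$ be the polar angles of $e$ and $T$. A
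tangency means $\langle e,T\rangle=\pm\lambda\langle c,T\rangle$. So $\omega$ is one
of the four functions $\alpha\pm\arccos(\pm\lambda\langle c,T\rangle)$ of the
parameter. Since $\lambda|c|\le\frac12$ and
$\langle c,T\rangle_s=1+\kappa\langle c,n\rangle$, each of them satisfies
$$|\omega_s|\le|\kappa|+\tfrac2{\sqrt3}\bigl(\lambda+\tfrac12|\kappa|\bigr)
\le\tfrac85(\lambda+|\kappa|).$$
The area formula for these four maps, with $\beta\le\frac32|v|$, gives (1).

At a crossing, $e$ is one of the two unit vectors orthogonal to $c$, and
$|\omega_s|=|\langle T,e\rangle|/|c|$. If this is not zero, choose $\xi$ so that
$c_t+\xi c_\theta$ is orthogonal to $e$. This vector has normal component $v$, hence
length $|v|/|\langle T,e\rangle|$, and so
$\beta\le\lambda|c||v|/|\langle T,e\rangle|$. Thus $\beta|\omega_s|\le\lambda|v|$ at
every crossing, and the area formula gives (2).
\qed\end{demo}

For the rest of this section let $\lambda=1$, and put
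$$E=\int_0^1\!\!\int_{S^1}(1+|\kappa|)v^2\,ds\,dt,\qquad
W_e=\int_0^1\max_\theta\beta(t,\theta)\,dt.$$
The lemma with $w=\frac32|v|\ge\beta$ and the Cauchy--Schwarz inequality in $t$ give
\begin{equation}
\int_\Sigma W_e^2\,de\le18E\qquad\text{for every }p.\tag{3}
\end{equation}

\subsection*{3.3. A parametrization which almost conserves a lens function}
Write $\bar g=\min(g,\frac18)$.

\begin{proclaim}{Lemma}
If $W_e<\delta$, there is a smooth family $\varphi_t$ of increasing diffeomorphisms
of $\R$ with $\varphi_0=\operatorname{Id}$ such that
$$|\bar g(c(t,\varphi_t(\theta)))-\bar g(c(0,\theta))|\le\delta
\quad\text{for all }t,\theta.$$
\end{proclaim}

\begin{demo}{Proof}
The function $\max_\theta\beta(t,\theta)$ is bounded and upper semicontinuous. So
there is a strictly larger continuous function $\mu(t)$ with
$\int_0^1\mu\,dt<\delta$. Consider the condition
$$|\langle\nabla g^\pm(c),c_t+\xi c_\theta\rangle|\le\mu(t)
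\quad\text{whenever $c\in U$ and $\pm$ is active at $c$}.$$
Near each point of $[0,1]\times S^1$ it is satisfied by a constant $\xi$. It is
convex in $\xi$, so a partition of unity gives a smooth $\xi(t,\theta)$ which
satisfies it everywhere. Let $\varphi_t$ be the flow of $\xi$. The function
$t\mapsto\bar g(c(t,\varphi_t(\theta)))$ is Lipschitz. At almost every $t$ its
derivative is either 0 or that of an active $g^\pm$ at a point of $U$, hence at most
$\mu(t)$ in absolute value.
\qed\end{demo}

\subsection*{3.4. Keeping one point almost at rest}
Lemma 3.3 keeps a point inside a lens of width about $\delta$, but this lens has
length about $\sqrt\delta$. To confine the point in all directions we use many
lenses at once.

\begin{proclaim}{Lemma}
Let $N\ge29$ be odd, suppose that $5E<(\pi/N)^5$, and put $\delta=2(\pi/N)^2$. Then
for every $\theta_0\in\R$ there is a continuous $\vartheta:[0,1]\to\R$ with
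$\vartheta(0)=\theta_0$ and
$$|c(t,\vartheta(t))-c(0,\theta_0)|\le10\delta\quad\text{for all }t.$$
\end{proclaim}

\begin{demo}{Proof}
Take $p=c(0,\theta_0)$ as the origin. By 3.2.3 the directions with $W_e\ge\delta$
have measure at most $18E/\delta^2<\pi/N$. Since $e$ and $-e$ give the same $g$, we
work on the circle $\Sigma/\pm1$ of length $\pi$. Cut it into $N$ equal arcs and
choose in the $j$-th arc a direction $e_j$ with $W_{e_j}<\delta$. Let $g_j$ be its
lens function, $\varphi^j_t$ the family from 3.3, and
$\vartheta_j(t)=\varphi^j_t(\theta_0)$. Then
$\bar g_j(c(t,\vartheta_j(t)))\le\delta$.

Let $j,k$ be equal or cyclically adjacent. Then
$$|\langle x,e_j\rangle|\le|\langle x,e_k\rangle|+\tfrac{2\pi}N|x|
\le|\langle x,e_k\rangle|+\tfrac12|x|^2+\delta,$$
so $\bar g_j\le2\bar g_k+\delta$ on the whole plane. We claim that
\begin{equation}
g_j(c(t,\theta))\le5\delta\quad\text{for all $\theta$ between $\vartheta_j(t)$ and
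$\vartheta_k(t)$.}\tag{1}
\end{equation}
The continuous function $z(\tau)=(\varphi^j_\tau)^{-1}(\vartheta_k(\tau))$ starts at
$\theta_0$ and satisfies
$$\bar g_j(c(0,z(\tau)))\le\bar g_j(c(\tau,\vartheta_k(\tau)))+\delta\le4\delta.$$
For $\theta$ as in (1), the point $(\varphi^j_t)^{-1}(\theta)$ lies between
$\theta_0$ and $z(t)$, so it equals $z(\tau)$ for some $\tau$. Hence
$\bar g_j(c(t,\theta))\le5\delta$. As $5\delta<\frac18$, this proves (1).

Let $\vartheta(t)$ be the median of the $N$ numbers $\vartheta_j(t)$. It is continuous
and starts at $\theta_0$. Fix $t$ and put $x=c(t,\vartheta(t))$. The inequality
$|\langle x,e\rangle|\ge|x|/2$ holds on an arc of length $2\pi/3$. This arc contains
a block of at least $2N/3-2\ge(N+1)/2$ consecutive directions $e_j$. Each of the
inequalities $\vartheta_j(t)\le\vartheta(t)$ and $\vartheta_j(t)\ge\vartheta(t)$ holds
for at least $(N+1)/2$ indices, hence for some index in the block. So the block
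contains equal or adjacent indices $j,k$ with $\vartheta(t)$ between
$\vartheta_j(t)$ and $\vartheta_k(t)$. By (1),
$|x|/2\le|\langle x,e_j\rangle|\le5\delta$.
\qed\end{demo}

\subsection*{3.5. From single points to whole curves}

\begin{proclaim}{Fr\'echet distance bound}
If a path from $C_0$ to $C_1$ has length $L$ for the weight $1+|\kappa|$, then
\begin{equation}
d_\infty(C_0,C_1)\le175L^{4/5}+700L.\tag{1}
\end{equation}
\end{proclaim}

\begin{demo}{Proof}
We first show that $d_\infty(C_0,C_1)\le40\delta$ under the assumptions of 3.4. Put
$r=10\delta$ and let $\varepsilon>0$. Choose $M$ so that $c(0,\cdot)$ oscillates by
at most $\varepsilon$ between consecutive points $\theta_j=j/M$, $j\in\mathbb Z$, and
write $x_j=c(0,\theta_j)$. Let $\vartheta_j$ now denote the function given by 3.4 for
the initial point $\theta_j$, chosen so that $\vartheta_{j+M}=\vartheta_j+1$.

These functions may cross, so we replace them by
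$\zeta_j=\max_{k\le j}\vartheta_k$. Only the indices $k>j-M$ matter here. Thus
$\zeta_j$ is continuous, $\zeta_j(0)=\theta_j$, $\zeta_j\le\zeta_{j+1}$ and
$\zeta_{j+M}=\zeta_j+1$. If $\zeta_j(t)=\vartheta_k(t)$ with $k\le j$, then the graphs
of $\vartheta_k$ and $\vartheta_j$ meet, so $|x_k-x_j|\le2r$. Therefore
$$|c(t,\zeta_j(t))-x_j|\le3r\quad\text{for all }t,j.$$
Now let $\theta\in[\zeta_j(1),\zeta_{j+1}(1)]$, and apply 3.4 to the reversed path,
starting from $(1,\theta)$. The resulting graph either meets the graph of $\zeta_j$ or
$\zeta_{j+1}$, or arrives at time 0 in $[\theta_j,\theta_{j+1}]$. In each case
$|c(1,\theta)-x_j|\le4r+\varepsilon$. Map each $[\theta_j,\theta_{j+1}]$ affinely onto
$[\zeta_j(1),\zeta_{j+1}(1)]$. This gives a continuous monotone map of $S^1$ of degree
one, which is a uniform limit of homeomorphisms. Hence
$d_\infty(C_0,C_1)\le4r+2\varepsilon$, and we let $\varepsilon\to0$.

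If $0<E\le2\cdot10^{-6}$, the largest odd $N$ with $5E<(\pi/N)^5$ is at least 29 and
satisfies $\pi/N\le\frac{31}{29}(5E)^{1/5}$. Then
$$d_\infty(C_0,C_1)\le80(\pi/N)^2\le175E^{2/5}.$$
For $E=0$ the same bound follows by letting $N\to\infty$. A smooth change of the time
variable makes $E$ as close to $L^2$ as we wish, so $d_\infty\le175L^{4/5}$ whenever
$L\le10^{-3}$. A longer path can be cut into $m=\lceil1000L\rceil$ parts of equal
length. This gives $d_\infty\le175m^{1/5}L^{4/5}$, and (1) follows since
$m^{1/5}\le1+4L^{1/5}$.
\qed\end{demo}

To obtain 2.2.2, let $\Phi(k)\ge a+bk$ and dilate the plane by the factor $a/b$. The
image of a path $c$ has length at most $ab^{-3/2}L_\Phi(c)$ for the weight
$1+|\kappa|$, and (1) becomes the stated inequality. The bound for $G^A$ in the
introduction is the case $a=\frac34$, $b=\sqrt A$.

\section*{4. The completion of $B_i$ in the metric $G^A$}

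\begin{proclaim}{4.1. Theorem}
There is a rectifiable Jordan curve $\Gamma$ with the following property. For every
$A>0$, no sequence in $B_i$ whose images converge to $\Gamma$ in the Hausdorff metric
is bounded for $\dist_{G^A}$. In particular $\Gamma$ is not the Fr\'echet limit of a
Cauchy sequence, so it does not belong to the completion.
\end{proclaim}

The idea is that creating new length $x$ in a confined place costs about $\sqrt x$.
Our curve has length about $k^{-2}$ in its $k$-th generation, and the generations are
nested so that they must be built essentially one after another. The total length is
finite, but the total cost is $\sum1/k$.

The metrics $G^A$ are equivalent to each other, so we take $A=1$. For a path $c$ and
a disc $Q$ we write
$$\sigma(t)^2=\int_{S^1}(1+\kappa^2)v^2\,ds,\qquad
\mathcal E_Q(t)=\int_{\{c\in Q\}}\kappa^2v^2\,ds.$$
As in \cite{MM},~3.3, the formula $\ell_t=-\int\kappa v\,ds$ gives
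$|\partial_t\sqrt\ell|\le\sigma/2$. The letter $K$ denotes absolute constants.

\subsection*{4.2. Variation above a threshold}
To disregard small oscillations we use a periodic form of the truncated variation of
\cite{L}. For a Lipschitz function $f$ on $S^1$ and $u>0$ let
$$V^u(f)=\sup\Bigl\{\sum_{k=1}^{2N}(-1)^kf(\theta_k)-Nu\ :\ N\ge0,\
\theta_1\le\dots\le\theta_{2N}\le\theta_1+1\Bigr\}.$$
We extend a configuration by $\theta_{k+2N}=\theta_k+1$, and we need two facts.

\smallskip\noindent(1) {\it The supremum is attained by a configuration in which each
value with even index exceeds both neighboring values by more than $u$. In it,
$\theta_k$ maximizes $f$ on $[\theta_{k-1},\theta_{k+1}]$ for even $k$ and minimizes
it for odd $k$.}

Indeed, deleting two neighbors which violate the first condition does not decrease
the sum. So we may assume that $2Nu$ is at most the total variation of $f$, and a
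maximizer exists by compactness. The second statement follows from optimality.

\smallskip\noindent(2) {\it If there are $M$ non-overlapping intervals in $S^1$ on
each of which the two end values of $f$ differ by at least $2u$, then
$V^u(f)\ge Mu/2$.}

The difference has the same sign for at least half of the intervals, and their end
points form a configuration with this value or more.

\subsection*{4.3. Measuring the length of a curve near a grid}
Let $Q$ be a closed disc, $b>0$, and $q$ a large odd integer. Put $h=512b/q^2$ and
consider the $q\times q$ square grid of mesh $h$ with horizontal rows and the same
center as $Q$. The {\it children} of $Q$ are the $q^2$ closed discs of radius $h/4$
around the grid points. The grid shrinks to a point as $q\to\infty$, while the length
needed to visit all children stays comparable to $b$.

\begin{proclaim}{Lemma}
Given $Q$, $b$ and $\eta>0$, for every sufficiently large odd $q$ there is a function
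$\Lambda\ge0$ on $\operatorname{Imm}(S^1,\R^2)$, Lipschitz in $t$ along each path,
such that:
\begin{enumerate}
\item $\Lambda(c)=0$ if $c$ does not meet $Q$.
\item $\Lambda(c)>b$ if $c$ meets more than a quarter of the children of $Q$.
\item Along each path,
$|\partial_t\Lambda|\le K\sqrt{\Lambda\,\mathcal E_Q}+\eta(1+\sqrt\ell)\,\sigma$ for
almost all $t$.
\end{enumerate}
\end{proclaim}

\begin{demo}{Proof}
Let $Q$ have center 0. Fix a small $\lambda\in(0,1]$ and a large integer $J$, both
depending only on $\eta$, and put
$$r=qh,\qquad r_0=8r,\qquad r_{j+1}=16\sqrt{r_j/\lambda},\qquad u_j=32^{-j-1}h.$$
Each $r_j$ tends to 0 as $q\to\infty$. We take $q\ge5$ so large that
$r_0\le\dots\le r_{J+1}<\frac18$ and $D(0,r_{J+1})\subset Q$.

Let $(e,p)$ be uniformly distributed in $\Sigma\times D(0,r)$. Let $g=g_{e,p}$ be as
in 3.1, and put $f_j=\min(g,r_j)$ for $0\le j\le J$. The set $\{g\le r_j\}$ lies in
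$U$, so $f_j$ is $\frac32$-Lipschitz. This set also lies in
$D(p,\sqrt{2r_j/\lambda})$, so
\begin{equation}
\text{the $h$-neighborhood of $\{g\le r_j\}$ lies in $D(0,r_{j+1}/4)$.}\tag{4}
\end{equation}
We define
$$\Lambda_j(c)=\text{the mean over $(e,p)$ of }V^{u_j}(f_j\circ c),\qquad
\Lambda=\sum_{j=0}^J4^{-j}\Lambda_j.$$
Along a path the number of points in 4.2.1 is bounded. Hence $V^{u_j}(f_j\circ c)$ is
Lipschitz in $t$, uniformly in $(e,p)$. Assertion (1) follows from (4).

\smallskip\noindent{\it A lower bound for $\Lambda_j$.}
Call a parameter interval a {\it $j$-step} if the images $x,x'$ of its initial and
final points satisfy $|x|\le r_j/4$ and $|x-x'|=8u_j$. Both points then lie in
$D(p,r_j/2)$, where $f_j=g$, and the quadratic term of $g$ differs between them by at
most $4r_ju_j\le u_j$. With probability $\frac23$ we have
$|\langle x-x',e\rangle|\ge4u_j$. The probability that $\langle p,e\rangle$ lies
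between $\langle x,e\rangle$ and $\langle x',e\rangle$ is at most
$h/(2\pi r)<\frac16$. So $|f_j(x)-f_j(x')|\ge2u_j$ with probability at least
$\frac12$, and 4.2.2 gives
\begin{equation}
\Lambda_j(c)\ge Mu_j/4\quad\text{if $c$ has $M$ non-overlapping $j$-steps.}\tag{5}
\end{equation}
Suppose that $c$ meets $M>q^2/4$ children. From a point in each of them follow the
curve until it first reaches distance $h/4=8u_0$ from that point. This happens because
the curve meets another child. We get $M$ 0-steps. They do not overlap, since their
interiors are mapped into disjoint open discs of radius $h/2$. So
$\Lambda\ge\Lambda_0\ge Mh/128>b$, which is (2).

\smallskip\noindent{\it The exposed part of the curve.}
Fix $t$ and $j$. Cut $[0,1)$ into finitely many half-open {\it pieces}, ending each
one when $c$ first reaches distance $u_j/4=8u_{j+1}$ from its value at the start of
the piece; the last piece may end earlier. The image of a piece has diameter at most
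$u_j/2$. Call a piece {\it near} if its image starts in $D(0,r_{j+1}/4)$. Near pieces
are mapped into $Q$, and all but at most one of them are $(j+1)$-steps.

Let $S_j$ be the Borel set of all $\theta$ which lie in a near piece $P$, are the
first point of $P$ with image $c(\theta)$, and admit a unit vector $\nu$ with
\begin{equation}
\langle x-c(\theta),\nu\rangle\le\tfrac14|x-c(\theta)|
\quad\text{for all }x\in c(P).\tag{6}
\end{equation}
This set does not depend on $(e,p)$. Suppose that two points of $S_j\cap P$ have
vectors $\nu$ within distance $\frac14$ of the same unit vector $\nu_0$. Then their
images $x,x'$ satisfy $|\langle x-x',\nu_0\rangle|\le\frac12|x-x'|$. Thirteen vectors
$\nu_0$ suffice, so $c(S_j\cap P)$ lies on 13 graphs of 1-Lipschitz functions over
intervals of length $u_j/2$. Since $c$ is injective on $S_j\cap P$, this set has arc
length at most $Ku_j$. Counting the near pieces by (5), we find for the arc length of
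$S_j$
\begin{equation}
|S_j|\le K(h+\Lambda_{j+1})\quad(j<J),\qquad |S_J|\le\ell.\tag{7}
\end{equation}

\smallskip\noindent{\it The derivative for one lens function.}
Fix also $(e,p)$, and suppose that $V=V^{u_j}(f_j\circ c)$ is differentiable at $t$.
Take a configuration $(\theta_k)$ as in 4.2.1. On a piece, $f_j\circ c$ oscillates by
less than $u_j$. So a piece contains at most one $\theta_k$, which is then an extremum
of $f_j\circ c$ on that piece. If $k$ is even and $g\circ c>r_j$ somewhere on the piece,
move $\theta_k$ to such a point. After this, move each $\theta_k$ to the first point of
its piece with the same image. The configuration is still optimal. Call $\theta_k$
{\it relevant} if $g(c(\theta_k))\le r_j$. A relevant point is an extremum of
$g\circ c$ on its piece, and by (4) this piece is near.

At time $t+\tau$ use the configuration $\theta_k+\tau\xi_k$, where $\xi_k$ attains the
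minimum in 3.1.1 for relevant points and is 0 for the others. For both signs of $\tau$
this gives
$$V(t+\tau)\ge V(t)-|\tau|\sum_{\text{relevant}}\beta(t,\theta_k)-o(|\tau|).$$
So $|V_t|$ is bounded by the sum on the right.

If a relevant point has $|\langle c(\theta_k)-p,e\rangle|>h$, then $g$ equals one of
the quadratic functions $g^\pm$ on the image of its piece $P$. Extremality and
$|\nabla g^\pm|\ge\frac12$ then give a unit vector $\nu$ with
$\langle x-c(\theta_k),\nu\rangle\le\lambda|x-c(\theta_k)|^2$ on $c(P)$. Hence
$\theta_k\in S_j$. Every other relevant tangency lies in the set $Z_p$ of all $\theta$
which are tangencies for some direction $e'$ with
$|\langle c(\theta)-p,e'\rangle|\le h$. Thus
\begin{equation}
|V_t|\le\sum_{\text{tangencies in }S_j\cup Z_p}\beta\;+\sum_{\text{crossings}}\beta.
\tag{8}
\end{equation}

\smallskip\noindent{\it Averaging.}
For fixed $\theta$ write $c-p=yT+zn$. If $\theta\in Z_p$, then $|\lambda y|\le\frac12$
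and $|z\sqrt{1-\lambda^2y^2}\pm\lambda y^2|\le h$ for one of the signs. For each $y$
this confines $z$ to two intervals of length $3h$. So the probability that
$\theta\in Z_p$ is at most $12hr/(\pi r^2)\le4/q$.

By Fubini's theorem and dominated convergence, $\partial_t\Lambda_j$ is the mean of
$V_t$ for almost all $t$. We integrate (8) over $e$ using 3.2, and then over $p$:
\begin{align*}
|\partial_t\Lambda_j|
&\le K\int_{S_j}|\kappa v|\,ds+K(\lambda+q^{-1})\int_{S^1}(1+|\kappa|)|v|\,ds\\
&\le K\sqrt{|S_j|\,\mathcal E_Q}+K(\lambda+q^{-1})\sqrt\ell\,\sigma.
\end{align*}
Insert (7) and $\Lambda_{j+1}\le4^{j+1}\Lambda$, multiply by $4^{-j}$, and sum. The
result is
$$|\partial_t\Lambda|\le K\sqrt{\Lambda\,\mathcal E_Q}
+K\bigl(\sqrt h+(4^{-J}+\lambda+q^{-1})\sqrt\ell\,\bigr)\sigma,$$
with $K$ independent of all choices. For suitable $\lambda$ and $J$ and all large $q$
this is (3).
\qed\end{demo}

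\subsection*{4.4. Construction of the curve}
The first generation consists of one closed disc. Suppose that the $k$-th generation
consists of $N_k$ disjoint congruent discs. Apply 4.3 to each of them with
$$b_k=\frac1{k^2N_k},\qquad \eta_k=2^{-k}b_k$$
and a common value $q=q_k$, and call the resulting functions $\Lambda_Q$. The
$N_{k+1}=q_k^2N_k$ children form the next generation. They lie inside their parents,
and the radii tend to 0 as $k\to\infty$.

We construct simple closed polygons $\Gamma_k$ which meet each disc of generation $k$
exactly in its horizontal diameter. For $\Gamma_1$ take a large rectangle. To get
$\Gamma_{k+1}$, use coordinates centered in a disc of generation $k$ and replace the
segment from $(-qh,0)$ to $(qh,0)$ by the following arc. Go down to the height of the
lowest row of the grid. Run through the rows alternately to the right and to the left,
rising to the next row at abscissa $\pm qh/2$. Continue the top row to abscissa $qh$
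and go down to $(qh,0)$. This arc is simple, stays inside the disc, and meets each
child in its horizontal diameter. It adds length at most $2q^2h=1024b_k$, so
$$\ell(\Gamma_{k+1})\le\ell(\Gamma_k)+1024/k^2.$$

Parametrize $\Gamma_{k+1}$ like $\Gamma_k$ outside the replaced segments, and in such a
way that the parameter interval of each child is at most half as long as that of its
parent. The polygons then converge uniformly to a closed curve $\Gamma$ of finite
length. It maps each parameter interval of generation $k$ into the corresponding disc,
and elsewhere it agrees with $\Gamma_k$. Two different parameters do not lie in the same
interval for large $k$, so $\Gamma$ is injective. Since $q_k$ is odd, the center of each
disc is also the center of a child. Hence $\Gamma$ passes through all centers.

\subsection*{4.5. Proof of Theorem 4.1}
For $m\ge1$ put
$$\Psi_m=\sum_{k=1}^m\frac1{kN_k}\sum_{Q\text{ of generation }k}
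\min\Bigl(\frac{\Lambda_Q}{b_k},1\Bigr).$$
We claim that along any path, with $K$ independent of $m$,
\begin{equation}
|\partial_t\Psi_m|\le(K+\sqrt\ell\,)\,\sigma\quad\text{for almost all }t.\tag{1}
\end{equation}
Call a disc $Q$ of generation $k$ {\it unsaturated} at time $t$ if $\Lambda_Q<b_k$. For
almost all $t$ only these discs contribute to the derivative. By 4.3.3 each contributes
at most $K\sqrt{\mathcal E_Q/N_k}$ plus an error, and all the errors add up to at most
$(1+\sqrt\ell)\sigma$.

For $Q$ of generation $k$ let $X_Q$ be the sum of $\sqrt{\mathcal E_{Q'}/N_{k'}}$ over
all unsaturated discs $Q'\subseteq Q$ of generations $k'$ with $k\le k'\le m$. We show by
downward induction on $k$ that
\begin{equation}
X_Q\le2\sqrt{\mathcal E_Q/N_k}.\tag{2}
\end{equation}
For $k=m+1$ the sum is empty. Let $k\le m$, and let $\alpha$ be the fraction of the
children of $Q$ which the curve meets. The children are disjoint, and those not met have
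$\mathcal E_{Q'}=0$. By induction and the Cauchy--Schwarz inequality,
$$\sum_{\text{children }Q'}X_{Q'}\le2\sqrt{\alpha q_k^2\,\mathcal E_Q/N_{k+1}}
=2\sqrt{\alpha\,\mathcal E_Q/N_k}.$$
If $Q$ is saturated, this gives (2) because $\alpha\le1$. If $Q$ is unsaturated, then
$\alpha\le\frac14$ by 4.3.2, which leaves room for the term of $Q$ itself. So (2) holds.
Applied to the first disc, it gives (1).

Now suppose that a bounded sequence in $B_i$ converges to $\Gamma$ in the Hausdorff
metric. Translating one of its members, we find a curve $C_*$ which misses the first
disc, and a number $R$ such that every member is joined to $C_*$ by a path of length less
than $R$. On these paths $\sqrt\ell\le\sqrt{\ell(C_*)}+R/2$. By 4.3.1, $\Psi_m=0$ at
$C_*$. On the other hand, for each $m$ all late members of the sequence meet every disc of
the first $m+1$ generations, so by 4.3.2 they have $\Psi_m=\sum_{k\le m}1/k$. Thus (1)
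gives
$$\sum_{k=1}^m\frac1k\le\bigl(K+\sqrt{\ell(C_*)}+R/2\bigr)R\quad\text{for all }m,$$
which is impossible. \qed

\section*{5. Examples}

\subsection*{5.1. Small bumps and translations}
We prove 2.2.3. Choose a point $x_0$ on $C_0$ with the smallest number $m$ of preimages.
Near $x_0$ the image is covered by $m$ embedded arcs, one for each preimage. Every nearby
point of the image has at least $m$ preimages and so lies on all of these arcs. Hence the
image is a single smooth arc near $x_0$.

Let $c_0(s)$ be an arc length parametrization with $c_0(0)=x_0$ and normal $n_0$. Take a
smooth function $\chi$ with compact support and $0\le\chi\le\chi(0)=1$. For small $r$
consider the path
$$c(t,s)=c_0(s)+t\,r\,\chi(s/\sqrt r)\,n_0(s).$$
Here $c_s=c_0'+O(\sqrt r)$ and $c_{ss}=O(1)$, so the curvature stays bounded. The velocity
is at most $r$ and is supported on an arc of length $O(\sqrt r)$. Therefore
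$L_\Phi(c)=O(r^{5/4})$ for every weight. The point $x_0+rn_0(0)$ of the final curve has
distance $r$ from the image of $C_0$, so the Fr\'echet distance of the end curves is
exactly $r$. This settles small $r$. For the remaining $r$, translate $C_0$ by a vector of
length $r$. The Fr\'echet distance is again $r$, and the path has length $O(r)$. \qed

Note that these examples also have Hausdorff distance $r$. So the exponents in 2.2.2
cannot be improved even for that weaker metric.

\subsection*{5.2. The distance between two distant curves in $G^A$}
With linear functions in place of lenses one gets a bound with an exact constant. Let
$H_C(e)=\max_{x\in C}\langle x,e\rangle$ be the support function of $C$.

\begin{proclaim}{Proposition}
For all $C_0,C_1\in B_i$,
\begin{equation}
\dist_{G^A}(C_0,C_1)\ge(4A)^{1/4}\,\|H_{C_0}-H_{C_1}\|_{L^2(\Sigma)}.\tag{1}
\end{equation}
Every straight translation of a circle of radius $\sqrt A$ is a globally shortest path.
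For simple closed curves $C_0,C_1$,
$$\dist_{G^A}(C_0,C_1+x)=(2\pi\sqrt A)^{1/2}|x|+O(1)\quad\text{as }|x|\to\infty.$$
\end{proclaim}

\begin{demo}{Proof}
Along a path, $H$ is Lipschitz in $t$. Where it is differentiable, $H_t=\pm v$ at any
maximizing parameter, and there $e=\pm n$. No parameter maximizes for both $n$ and $-n$,
since the curve does not lie in a line. The area formula gives
$$\int_\Sigma H_t^2\,de\le\int_{S^1}|\kappa|v^2ds
\le\frac1{2\sqrt A}\int_{S^1}(1+A\kappa^2)v^2ds,$$
and (1) follows. Translation by $x$ adds to $H$ the function $\langle x,e\rangle$, of norm
$\sqrt\pi|x|$. Translating a circle of radius $\sqrt A$ by $x$ has length
$(2\pi\sqrt A)^{1/2}|x|$, which is equality in (1). Simple closed curves are at finite
distance from this circle, so the last assertion follows from the triangle inequality.
\qed\end{demo}

This is the cost suggested by the translating `cigars' of \cite{MM},~5.2. We do not prove
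the conjecture made there about the limiting shape of geodesics.

\end{document}
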